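# A power series proof of the holomorphy of the functional calculus, and geodesics on the space of Riemannian metrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bauer, Bruveris, Harms and Michor proved that the geodesic equation of a Sobolev metric of any real order $p\ge1$ on the space of Riemannian metrics is locally well-posed. They deduced this from the real analyticity of $g\mapsto(1+\Delta^g)^p$, and that from the holomorphy of the functional calculus $B\mapsto f(B)$. We give short proofs of all three theorems at full strength. The main point is that the Neumann series for $f(A+K)$ converges geometrically in the optimal operator norm. No perturbation theorem for the $H^\infty$ calculus is needed.

## 1. Introduction

### The theorems

Let $S_\omega=\{z\ne0:|\arg z|<\omega\}$. For an invertible sectorial operator $A$ on $X$, let $X_s$ be the completion of $D(A^s)$ in the norm $\|A^sx\|$.

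**Theorem 1.** *Let $A$ be a densely defined invertible operator on a complex Banach space $X$. Assume that $A$ is R-sectorial of angle less than $\omega\in(0,\pi)$ and has a bounded $H^\infty(S_\omega)$ calculus. Let $\beta<\gamma$ and*
$$V=L(X_{\beta+1},X_\beta)\cap L(X_{\gamma+1},X_\gamma).$$
*Then $A$ has a neighbourhood $U\subset V$, consisting of invertible sectorial operators on $X_\beta$, with the following property. For all $s,t\in[\beta,\gamma+1]$, all $\varphi\in(\omega,\pi)$, and all holomorphic $f$ on $S_\varphi$ with $|f(z)|\le C|z|^{s-t}$, the map*
$$U\ni B\mapsto f(B)\in L(X_s,X_t)$$
*is well defined and holomorphic.*

Let $M$ be a closed manifold of dimension $m$. Let $E$ be a first order natural bundle in the sense of [1]: a direct sum of tensor bundles with symmetries, each possibly twisted by densities. Write $H^s$ for its Sobolev sections, complexified when necessary.

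For $\alpha>m/2$, let $\mathrm{Met}^\alpha$ be the open set of Riemannian metrics of class $H^\alpha$. Each $g\in\mathrm{Met}^\alpha$ gives an $L^2$ product $\langle\cdot,\cdot\rangle_g$ and a Bochner Laplacian $\Delta^g$ on $E$. Put $A_g=1+\Delta^g$. Put $\bar\alpha=\alpha+1$ if $E$ is the trivial natural bundle $M\times\mathbb R^n$, and $\bar\alpha=\alpha$ otherwise.

**Theorem 2.** *Let $\alpha>\max(m/2,1)$ and $s,t\in[-\alpha,\bar\alpha]$. Let $f$ be holomorphic on some $S_\varphi$, with $|f(z)|\le C|z|^{(s-t)/2}$. Then $g\mapsto f(A_g)$ is real analytic from $\mathrm{Met}^\alpha$ to $L(H^s,H^t)$.*

Now take $E=S^2T^*M$, $\alpha>m/2$ and $0\le p\le\alpha$. Write $D_q$ for the derivative with respect to $g$ in the direction $q$. Following [1, Conditions 6.2], call a family of operators $P_g$ *$(p,\alpha)$-admissible* if:

- **(a)** $g\mapsto P_g$ is smooth from $\mathrm{Met}^\alpha$ to the isomorphisms $H^\alpha\to H^{\alpha-2p}$;
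- **(b)** $P_{\phi^*g}\phi^*=\phi^*P_g$ for all $\phi\in\mathrm{Diff}(M)$;
- **(c)** $G_g(h,k)=\langle P_gh,k\rangle_g$ is symmetric and nonnegative;
- **(d)** $\langle(D_qP_g)h,k\rangle_g=\langle q,N(g,h)k\rangle_g$ for a smooth map $N:\mathrm{Met}^\alpha\times H^\alpha\to L(H^\alpha,H^{\alpha-2p})$.

**Theorem 3.**

*(i) Let $p>1$, and let $f$ be holomorphic on some $S_\varphi$ and positive on $(0,\infty)$, with $C^{-1}|z|^p\le|f(z)|\le C|z|^p$. Alternatively, let $p=1$ and $f(z)=z$. Then $P_g=f(A_g)$ is $(p,\alpha)$-admissible whenever $\alpha>m/2$ and $\alpha\ge p$.*

*(ii) Let $P$ be any $(p,\alpha_0)$-admissible family, and let $\alpha\in[\alpha_0,\infty]$. The geodesic equation of $G$ has unique local solutions in $\mathrm{Met}^\alpha$. They depend smoothly on time and on the initial data, and they stay in $\mathrm{Met}^\alpha$ as long as they exist in $\mathrm{Met}^{\alpha_0}$.*

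*Moreover, $(g,h)\mapsto(g,\exp_gh)$ is a diffeomorphism from a neighbourhood of the zero section of $T\mathrm{Met}^\alpha$ onto a neighbourhood of the diagonal. These neighbourhoods are the intersections with $H^\alpha$ of fixed $H^{\alpha_0}$-open sets.*

The inequality $p\le\alpha$ and the positivity of $f$ are implicit in [1], where condition (c) requires them. Taking $f(z)=z^p$ and $\alpha=\infty$ gives the headline result of [1]: for every real $p\ge1$, the geodesic equation of
$$G_g(h,k)=\int_M\operatorname{Tr}\big(g^{-1}hg^{-1}(1+\Delta^g)^pk\big)\operatorname{vol}(g)$$
on the space of smooth metrics is locally well-posed.

### Previous work

Theorems 1–3 are due to Bauer, Bruveris, Harms and Michor [1, Theorems 4.5, 5.4, 6.4, 6.7]. They closed a gap in the treatment of integer orders in [2], and their results were applied to immersions in [3]. I know of no other proof in this generality.

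The proof of Theorem 1 in [1] first obtains holomorphy with a loss of regularity. It then invokes the stability of the bounded $H^\infty$ calculus under perturbations that are small at two levels of the scale. That theorem is due to Prüss, Denk–Dore–Hieber–Prüss–Venni [6] and Kalton–Kunstmann–Weis [10]; see also [9, Theorem 16.2.8]. Uniform bounds are extracted by following constants through several proofs in [10]. Finally, the domain scales of the perturbed operators are compared with that of $A$, and the loss is removed using convenient calculus.

### What is new

1. **A direct expansion.** Identity (4) and Lemma 4 bound every Taylor coefficient of $f(A+K)$ with no loss of regularity. Only the calculus of the fixed operator $A$ is estimated. The stability of the $H^\infty$ calculus that [1] imports comes out as the case $s=t$.
2. **No elliptic theory for rough coefficients.** The estimates quoted in [1] are replaced by Gårding's inequality for one smooth metric.
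3. **The adjoint from a triangular matrix.** Condition (d) follows from one application of Theorem 1 to a $2\times2$ operator matrix.
4. **One regularity lemma.** Lemma 6 treats all real $\alpha\ge\alpha_0$, for the exponential map and its inverse. As a result, Theorem 3(ii) assumes admissibility at one index only, whereas [1] assumes it at every $\alpha\ge\alpha_0$.

Several devices are borrowed. Dyadic randomization comes from Kalton and Weis [11]. Distributing fractional powers over the outer resolvents of a Neumann series is an idea from the stability theory [6, 10]; here it is used with independent source and target indices. The triangular matrix trick is classical in matrix analysis [12]. The ODE method is that of Ebin and Marsden [7], and Lemma 6 is a fractional version of their regularity argument as formulated by Bruveris [5].

### Background used

Besides basic functional analysis and calculus in Banach spaces, we use three standard facts.

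**(B1) The sectorial calculus** [8, Chapters 1–3]. For an invertible sectorial $B$, the operators $f(B)$ are closed. They satisfy $f_1(B)f_2(B)\subset(f_1f_2)(B)$, with equality if $f_2(B)$ is bounded. If $f$ decays like a power at $0$ and $\infty$, then $f(B)$ is given by the Cauchy integral. The calculus respects similarities and direct sums, and agrees with the spectral theorem. If $A$ is densely defined and has a bounded $H^\infty$ calculus, then $(X_s)_{s\ge0}$ is a complex interpolation scale [8, Theorem 6.6.9].

**(B2) Sobolev products** [4]. For $\alpha>m/2$, multiplication is bounded as a map
$$H^a\times H^b\to H^{a+b-\alpha}\qquad(a,b\le\alpha,\ \ a+b\ge0).$$
Indeed, $H^\alpha$ is an algebra, so $\int uvw$ is bounded for the indices $(\alpha,\alpha,-\alpha)$ and their permutations. Interpolation gives the rest.

**(B3) Gårding's inequality** [13, Chapter 7]. Let $Q$ be a smooth pseudodifferential operator of order two on $M$ with positive scalar principal symbol. Then $\operatorname{Re}\langle Qu,u\rangle\ge-C\|u\|_{L^2}^2$.

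## 2. Proof of Theorem 1

Replacing $X$ by the isometric space $X_\beta$, we may assume $\beta=0<\gamma$. Put $R(\lambda)=(\lambda-A)^{-1}$.

The R-bound $\mathcal R(\mathcal T)$ of a family $\mathcal T\subset L(X)$ is the least constant such that
$$\mathbb E\Big\|\sum_k\varepsilon_kT_kx_k\Big\|^2\le\mathcal R(\mathcal T)^2\,\mathbb E\Big\|\sum_k\varepsilon_kx_k\Big\|^2$$
for all finite sums with $T_k\in\mathcal T$ and independent random signs $\varepsilon_k$. R-bounds are submultiplicative. They dominate the supremum of the norms, with equality for a single operator and for any family on a Hilbert space. By hypothesis,
$$1\le\mu:=\mathcal R\{AR(\lambda):\lambda\notin S_\omega\}<\infty.$$

For $K\in V$ put $K_\theta=A^\theta KA^{-\theta-1}$. By interpolation, $\|K\|:=\sup_{0\le\theta\le\gamma}\|K_\theta\|_{L(X)}$ is an equivalent norm on $V$. We take
$$U=\{A+K:\|K\|<1/(2\mu)\}.$$
For $B=A+K\in U$ and $\lambda\notin S_\omega$ we have $\|KR(\lambda)\|\le\frac12$, so
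$$(\lambda-B)^{-1}=\sum_{n\ge0}R(\lambda)\big(KR(\lambda)\big)^n.\tag{1}$$
Thus $B$ is invertible and sectorial of angle at most $\omega$.

Given $\varphi$, fix $\nu\in(\omega,\varphi)$. Let $\Gamma=\partial S_\nu\setminus\{0\}$, positively oriented, and put
$$\Psi_a(\lambda)=\lambda^{1-a}A^aR(\lambda).$$

**Lemma 4.** *Let $0<a,c<1$ and $y\in X_1$. Let $b:\Gamma\to\mathbb C$ be continuous and bounded, and let $T:\Gamma\to L(X)$ be continuous with R-bounded range. Then the following integral converges absolutely, and*
$$\Big\|\int_\Gamma b(\lambda)\Psi_a(\lambda)T(\lambda)\Psi_c(\lambda)y\,\frac{d\lambda}\lambda\Big\|\le C\,\|b\|_\infty\,\mathcal R(T)\,\|y\|,$$
*where $C$ does not depend on $b,T,y$.*

*Proof.* For $\lambda\in\Gamma$ and $z\in S_\omega$, the distance $|\lambda-z|$ is comparable to $|\lambda|+|z|$. Hence
$$\Big|\frac{\lambda^{1-a}z^a}{\lambda-z}\Big|\le C\min\big(|z/\lambda|^a,\ |\lambda/z|^{1-a}\big).$$
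If we replace $\lambda$ by $2^k\lambda$ and sum over $k\in\mathbb Z$, the right side stays uniformly bounded. The $H^\infty$ calculus of $A$ therefore gives, for all finite sums with scalar coefficients $d_k$,
$$\Big\|\sum_kd_k\Psi_a(2^k\lambda)\Big\|\le C\max_k|d_k|.\tag{2}$$
In particular $\Psi_a$ is bounded. Also $\|\Psi_c(\lambda)y\|\le C|\lambda|^{1-c}(1+|\lambda|)^{-1}\|A^cy\|$, so the integral converges absolutely. It equals
$$\int_{\Gamma\cap\{1\le|\lambda|<2\}}\ \sum_{k\in\mathbb Z}(b\Psi_aT\Psi_c)(2^k\lambda)\,y\ \frac{d\lambda}\lambda.$$
Each finite partial sum of this integrand can be written as
$$\mathbb E\Big[\Big(\sum_k\varepsilon_k(b\Psi_a)(2^k\lambda)\Big)\Big(\sum_l\varepsilon_l(T\Psi_c)(2^l\lambda)y\Big)\Big].$$
By (2), the first factor has norm at most $C\|b\|_\infty$. By the definition of $\mathcal R$ and (2), the second has expected norm at most $C\mathcal R(T)\|y\|$. ∎

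Call a pair $(s,t)$ *good* if the conclusion of Theorem 1 holds on $U$ for every $f$ with $|f(z)|\le C|z|^{s-t}$.

**Step 1: $(s,t)$ is good if $s,t\in(\theta,\theta+1)$ for some $\theta\in[0,\gamma]$.**

The function $b(z)=z^{t-s}f(z)$ is bounded, so $f(A)=A^{-t}b(A)A^s$ on $X_s$, and this operator lies in $L(X_s,X_t)$. For $n\ge1$ and $x\in X_{s+1}$, set
$$\Pi_n(K)x=\frac1{2\pi i}\int_\Gamma f(\lambda)R(\lambda)\big(KR(\lambda)\big)^nx\,d\lambda.\tag{3}$$
Substituting $K=A^{-\theta}K_\theta A^{\theta+1}$ gives
$$A^t\,fR(KR)^n\,A^{-s}=\frac b\lambda\ \Psi_{t-\theta}\ K_\theta(ARK_\theta)^{n-1}\ \Psi_{\theta+1-s}.\tag{4}$$
The indices $t-\theta$ and $\theta+1-s$ lie in $(0,1)$. The middle factor $K_\theta(ARK_\theta)^{n-1}$ has R-bound at most $(\mu\|K\|)^n$. By Lemma 4 and density, $\Pi_n$ is a continuous $n$-homogeneous polynomial from $V$ to $L(X_s,X_t)$, with
$$\|\Pi_n(K)\|\le C\|b\|_\infty(\mu\|K\|)^n.$$
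So the series in
$$f(A+K)=f(A)+\sum_{n\ge1}\Pi_n(K)\tag{5}$$
converges uniformly on $U$ to a holomorphic map. It remains to verify the equality in (5).

Let $e_j(z)=j(j+z)^{-1}-(1+jz)^{-1}$. These functions are uniformly bounded on $S_\varphi$ and tend to $1$. Since $A$ and $B$ are invertible and densely defined, $e_j(A)$ and $e_j(B)$ tend strongly to the identity.

As $|s-t|<1$, the function $fe_j$ decays at $0$ and $\infty$. Insert (1) into its Cauchy integral. For $x\in X_{s+1}$, dominated convergence gives
$$f(B)e_j(B)x=(fe_j)(B)x\longrightarrow f(A)x+\sum_{n\ge1}\Pi_n(K)x.$$
Since $f(B)$ is closed, (5) holds on $X_{s+1}$. By density and closedness, it holds on $X_s$.

**Step 2: all pairs are good.**

If $(s,u)$ and $(u,t)$ are good, then so is $(s,t)$, because $f(B)\supset(z^{u-s}f)(B)\,B^{s-u}$. The open intervals of Step 1 cover the connected set $(0,\gamma+1)$. Hence all pairs of interior indices are good.

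For the endpoints, note that $B:X_1\to X_0$ and $B:X_{\gamma+1}\to X_\gamma$ are isomorphisms, since $\|K_0\|,\|K_\gamma\|<1$. They and their inverses depend holomorphically on $B$. Now $f(B)$ extends each of
$$(zf)(B)B^{-1},\qquad(f/z)(B)B,\qquad B\,(f/z)(B),\qquad B^{-1}(zf)(B).$$
These four factorizations reduce, respectively, $s=0$ to $s=1$, $s=\gamma+1$ to $s=\gamma$, $t=0$ to $t=1$, and $t=\gamma+1$ to $t=\gamma$. The indices $1$ and $\gamma$ are interior because $\gamma>0$. This proves Theorem 1. ∎

## 3. The Laplacian and Theorem 2

Fix a smooth metric $\hat g$ with connection $\hat\nabla$. Put $\Lambda=A_{\hat g}^{1/2}$ and $(u,v)_s=\langle\Lambda^su,\Lambda^sv\rangle_{\hat g}$, with associated norm $\|\cdot\|_s$.

Nowhere vanishing functions are invertible in the Banach algebra $H^\alpha(M)$. By the holomorphic calculus in this algebra, all real powers of $\det g/\det\hat g$ are real analytic $H^\alpha$-valued functions of $g$. Hence so are $g^{-1}$ and the invertible bundle map $w_g$ defined by
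$$\langle u,v\rangle_g=\langle w_gu,v\rangle_{\hat g}.$$
By (B2), for $|s|\le\alpha$ the pairing $\langle\cdot,\cdot\rangle_g$ identifies $H^{-s}$ with the dual of $H^s$, analytically in $g$.

**Lemma 5.** *Let $\alpha>m/2$ and $\alpha\ge1$.*

1. *For $s\in[2-\alpha,\bar\alpha]$, the map $g\mapsto A_g\in L(H^s,H^{s-2})$ is real analytic.*
2. *For $r,s\le\alpha$ with $r+s\ge2$, the map $(q,u)\mapsto(D_qA_g)u$ extends to a bounded bilinear map $H^r\times H^s\to H^{r+s-2-\alpha}$, real analytic in $g$.*
3. *$A_g$ defines a self-adjoint operator $\ge1$ on $(H^0,\langle\cdot,\cdot\rangle_g)$. Its scale satisfies $X_{s/2}=H^s$, with equivalent norms, for $s\in[-\alpha,\bar\alpha]$.*

*Proof.* (1) Let $*$ denote natural contractions. The Christoffel formula gives $\nabla^g=\hat\nabla+\Theta_g$, where $\Theta_g=g^{-1}*\hat\nabla g\in H^{\alpha-1}$. By (B2), $\nabla^g:H^s\to H^{s-1}$ is bounded and analytic in $g$ for $s\in[1-\alpha,\alpha]$. On a trivial bundle it is the differential $d$, so every $s$ is allowed. Now use $\Delta^g=g^{-1}*\nabla^g\nabla^g$.

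(2) By (B2), $q\in H^r$ gives $D_q(g^{-1})\in H^r$ and $D_q\Theta_g\in H^{r-1}$. We have
$$(D_qA_g)u=D_q(g^{-1})*\nabla^g\nabla^gu+g^{-1}*(D_q\Theta_g)\nabla^gu+g^{-1}*\nabla^g\big((D_q\Theta_g)u\big).$$
Apply (B2) to the three terms with the indices $(r,s-2)$, $(r-1,s-1)$ and $(r-1,s)$, respectively. In the last term the outer $\nabla^g$ acts at the permitted index $r+s-1-\alpha\in[1-\alpha,\alpha-1]$.

(3) Approximation by smooth metrics gives
$$\langle A_gu,v\rangle_g=\langle u,v\rangle_g+\langle\nabla^gu,\nabla^gv\rangle_g\qquad(u,v\in H^1).\tag{6}$$
We claim that $A_g:H^s\to H^{s-2}$ is invertible for $1\le s\le\bar\alpha$.

Choose $c>0$ with $g^{-1}>2c\,\hat g^{-1}$. By (1), there is a smooth metric $g_0$ with $g_0^{-1}>2c\,\hat g^{-1}$ and $\|A_g-A_{g_0}\|_{L(H^s,H^{s-2})}\le c$. Applying (B3) to $\Lambda^{s-1}A_{g_0}\Lambda^{1-s}-2c\Lambda^2$, we get
$$\operatorname{Re}(A_gu,u)_{s-1}\ge\operatorname{Re}(A_{g_0}u,u)_{s-1}-c\|u\|_s^2\ge c\|u\|_s^2-C\|u\|_{s-1}^2.$$
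By Lax–Milgram, $A_g+C:H^s\to H^{s-2}$ is invertible. By Rellich's theorem, $A_g$ is Fredholm of index zero. It is injective by (6), which proves the claim.

Taking $s=1$, we see that the positive form (6) is coercive on $H^1$. It therefore defines a self-adjoint operator $\ge1$ with $X_0=H^0$ and $X_{1/2}=H^1$. Interpolation and duality give $X_{s/2}=H^s$ for $|s|\le1$. For $1<s\le\bar\alpha$, induction in steps of two gives
$$X_{s/2}=A_g^{-1}X_{s/2-1}=A_g^{-1}H^{s-2}=H^s.$$
Duality covers $-\alpha\le s<-1$. By density, the operator induced on this scale agrees with the differential operator in (1). ∎

*Proof of Theorem 2.* Fix $g_0\in\mathrm{Met}^\alpha$ and $0<\omega<\varphi$. By the spectral theorem, $A=A_{g_0}$ satisfies the hypotheses of Theorem 1. Take $\beta=-\alpha/2$ and $\gamma=\bar\alpha/2-1$. Then $\beta<\gamma$ because $\alpha>1$.

By Lemma 5, $X_{s/2}=H^s$, $X_{t/2}=H^t$, and $g\mapsto A_g\in V$ is real analytic. Compose this map, near $g_0$, with the holomorphic map $B\mapsto f(B)$. ∎

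## 4. Proof of Theorem 3(i)

For $p>1$, condition (a) is Theorem 2 applied to $f$ and $1/f$. For $p=1$, it follows from Lemma 5(1) and (3). Condition (b) holds because $\phi^*$ intertwines $A_g$ and $A_{\phi^*g}$. Condition (c) follows from the spectral theorem.

By duality, (d) follows once we show that
$$(q,h)\mapsto(D_qP_g)h\quad\text{extends boundedly to}\quad H^{2p-\alpha}\times H^\alpha\to H^{-\alpha},\tag{7}$$
real analytically in $g$. For $p=1$ this is Lemma 5(2).

Let $p>1$ and fix $g_0\in\mathrm{Met}^\alpha$. By Lemma 5(3), $A_{g_0}\oplus A_{g_0}$ is self-adjoint and $\ge1$ on $Y=H^{-\alpha}\oplus H^{\alpha-2p}$ for an equivalent norm. Its scale is
$$Y_\theta=H^{2\theta-\alpha}\oplus H^{2\theta+\alpha-2p}\qquad(0\le\theta\le p).$$
Put
$$W=L(H^{\alpha-2p+2},H^{-\alpha})\cap L(H^\alpha,H^{2p-2-\alpha}).$$
Apply Theorem 1 on $Y$ with $\beta=0$, $\gamma=p-1$, $s=p$ and $t=0$. It shows that
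$$\Phi(g',g,L):=\text{the upper right entry of }f\begin{pmatrix}A_{g'}&L\\0&A_g\end{pmatrix}$$
is real analytic near $(g_0,g_0,0)$ in $\mathrm{Met}^\alpha\times\mathrm{Met}^\alpha\times W$, with values in $L(H^\alpha,H^{-\alpha})$. It vanishes when $L=0$.

Since $p\le\alpha$, the map $g\mapsto A_g\in W$ is analytic, and $J=\begin{pmatrix}1&1\\0&1\end{pmatrix}$ is an automorphism of each $Y_\theta$. We have
$$J^{-1}\begin{pmatrix}A_{g'}&0\\0&A_g\end{pmatrix}J=\begin{pmatrix}A_{g'}&A_{g'}-A_g\\0&A_g\end{pmatrix}.$$
Applying $f$ gives $P_{g'}-P_g=\Phi(g',g,A_{g'}-A_g)$. Differentiating at $g'=g$ gives
$$D_qP_g=\partial_L\Phi(g,g,0)\,[D_qA_g].$$
Use Lemma 5(2) with $r=2p-\alpha$ and $s\in\{\alpha-2p+2,\alpha\}$. It says that $q\mapsto D_qA_g$ is bounded from $H^{2p-\alpha}$ to $W$, analytically in $g$. This proves (7). ∎

## 5. Proof of Theorem 3(ii)

For a smooth vector field on $M$, let $T_\tau$ be pull-back by its flow, and put $\delta_\tau=T_\tau-1$. The group $T_\tau$ is strongly continuous on every Sobolev space of tensor fields.

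Let $F$ be defined on an open subset $O$ of such a space. Call $F$ *locally equivariant* if, for each smooth vector field, $F(T_\tau u)=T_\tau F(u)$ for all $(\tau,u)$ in a neighbourhood of $\{0\}\times O$.

**Lemma 6.** *Let $O\subset H^a$ be open, and let $F:O\to H^a$ be smooth and locally equivariant. Then $F$ restricts to a smooth map $O\cap H^b\to H^b$ for every $b\in[a,\infty]$.*

*Proof.* It suffices to treat $b=a+\theta$ with $0<\theta<1$. Iteration then gives all finite $b$, and the projective limit gives $b=\infty$.

Take a finite partition of unity $(\chi_i)$ subordinate to charts. Choose finitely many vector fields $Z_j$ such that, near each $\operatorname{supp}\chi_i$, every coordinate field agrees with one of them. For small $\epsilon>0$ and $u\in H^a$, we have the usual description by differences:
$$\|u\|_{a+\theta}^2\asymp\|u\|_a^2+\sum_j\int_0^\epsilon\|\delta_\tau^ju\|_a^2\,\frac{d\tau}{\tau^{1+2\theta}},\tag{8}$$
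where both sides may be infinite. We recall the reason.

To bound the right side, use $\|\delta_\tau u\|_a\le C\|u\|_a$ and $\|\delta_\tau u\|_a\le C\tau\|u\|_{a+1}$. Splitting $u$ spectrally at $\Lambda=1/\tau$ gives $\|\delta_\tau u\|_a\le C\|\min(1,\tau\Lambda)u\|_a$. Square and integrate.

To bound the left side, apply Plancherel's theorem to each $\chi_iu$ in its chart, where the relevant flows are translations. Then use $\|\delta_\tau(\chi_iu)\|_a\le C\|\delta_\tau u\|_a+C\tau\|u\|_a$.

Put $\mathcal L=L^2\big((0,\epsilon),\tau^{-1-2\theta}d\tau;H^a\big)$. By (8), the map $u\mapsto(u,(\delta^ju)_j)$ embeds $H^{a+\theta}$ as a closed subspace of $H^a\oplus\bigoplus_j\mathcal L$. So we need only show that each map $u\mapsto\delta^jF(u)\in\mathcal L$ is well defined and smooth on $O\cap H^{a+\theta}$.

Near any given point, and for $\epsilon$ small enough, equivariance gives
$$\delta_\tau F(u)=F(u+\delta_\tau u)-F(u)=\Big(\int_0^1DF(u+r\delta_\tau u)\,dr\Big)\,\delta_\tau u.$$
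The first factor is a smooth function of $u\in H^a$ with values in $C([0,\epsilon],L(H^a))$. This is because composition with a smooth map is smooth on spaces of continuous functions on a compact set. The second factor is a bounded linear map $H^{a+\theta}\to\mathcal L$. Their product is therefore smooth with values in $\mathcal L$. ∎

**The geodesic equation is an ODE.** We first work at the index $\alpha_0$. The Euler–Lagrange equation of $\frac12\int G_g(\dot g,\dot g)\,dt$ is
$$G_g(\ddot g,q)=\tfrac12(D_qG_g)(\dot g,\dot g)-(D_{\dot g}G_g)(\dot g,q)\qquad\text{for all }q,\tag{9}$$
where
$$(D_qG_g)(h,k)=\langle(D_qP_g)h,k\rangle_g+\langle(D_qw_g)P_gh,k\rangle_{\hat g}.$$
The right side of (9) has the form $\langle Q(g,\dot g),q\rangle_g$, where $Q$ is smooth with values in $H^{\alpha_0-2p}$ and quadratic in $\dot g$. Indeed:

- the term containing $D_qP_g$ contributes $\frac12N(g,\dot g)\dot g$, by (d);
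- the term containing $D_{\dot g}P_g$ is smooth by (a);
- the other two terms contribute pointwise products of $P_g\dot g$ with $H^{\alpha_0}$ tensors, which are smooth by (B2).

Thus (9) is the smooth ODE
$$\ddot g=P_g^{-1}Q(g,\dot g)$$
on $\mathrm{Met}^{\alpha_0}$. It has a unique smooth maximal flow. By (b), equation (9) is invariant under $\mathrm{Diff}(M)$, so the flow is equivariant.

**Higher regularity.** Let $\mathcal D$ be the open invariant set of initial data $(g,h)$ whose solution exists on $[0,1]$. The map $F(g,h)=(g,\exp_gh)$ is smooth and equivariant on $\mathcal D$. By Lemma 6, it is smooth from $\mathcal D\cap H^\alpha$ to $H^\alpha$ for every $\alpha\in[\alpha_0,\infty]$.

Since $Q$ is quadratic, the maximal geodesic with data $(g,h)$ is $t\mapsto\exp_g(th)$, defined exactly when $(g,th)\in\mathcal D$. This gives existence, persistence of regularity and smooth dependence in $H^\alpha$. Uniqueness follows from uniqueness in $H^{\alpha_0}$.

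**The inverse.** The derivative of $F$ at $(g,0)$ is $(k,h)\mapsto(k,k+h)$. By the inverse function theorem, $F$ is a diffeomorphism onto an open set on some $H^{\alpha_0}$-open box $O_g\times\{\|h\|_{\alpha_0}<\rho_g\}$ around each $(g,0)$. Let $\mathcal W$ be the union of these boxes.

Two points of $\mathcal W$ with the same image have the same base point. Both then lie in whichever of their two boxes has the larger radius, so they coincide. Hence $F:\mathcal W\to F(\mathcal W)$ is a diffeomorphism onto an open neighbourhood of the diagonal.

Its inverse is locally equivariant, because $\mathcal W$ is open and $(\tau,u)\mapsto T_\tau u$ is continuous. Lemma 6, applied to $F$ and to $F^{-1}$, shows that
$$F:\mathcal W\cap H^\alpha\to F(\mathcal W)\cap H^\alpha$$
is a diffeomorphism for every $\alpha\in[\alpha_0,\infty]$. ∎
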